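\documentclass[aip,rsi,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\newcommand{\us}{\ensuremath{\mu\mathrm{s}}}
\newcommand{\um}{\ensuremath{\mu\mathrm{m}}}
\newcommand{\Tr}{\mathcal{T}}

\begin{document}

\title{A tilting-filter design for a large-aperture laser shutter with a predicted 15~$\mu$s transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A blade shutter slows down as its aperture grows, because the blade has to cross the beam. The fastest 4.5~mm blade shutter known to us switches in 399~\us. We propose using the same motor to tilt an interference filter, which dims the whole aperture at once, with two vanes completing the extinction. For an explicit seven-cavity filter we derive the transmission exactly and prove that it is at least 95\% over 541~mrad of rotation, falls from 80\% to 20\% within 6.8~mrad, and then drops below $10^{-6}$. At the published blade speed of 7.0~m/s and an assumed arm length of 15~mm, the transition takes under 15~\us\ without focusing. This is 27 times shorter than the published value, and six times shorter than a lower bound that we derive for conventional blades of that speed. The work is theoretical, and no device has been built.
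\end{abstract}

\maketitle

\section{Introduction}

Laser cooling and atom imaging call for light that can be switched quickly and removed completely. Acousto-optic shutters reach 25~ns but leak light at the 46~dB level,\cite{Schwenger} so mechanical shutters remain in general use. A mechanical shutter is most convenient when it accepts a collimated beam a few millimeters wide and can be triggered at any time.

Existing designs trade speed against beam size. Voice-coil and piezoelectric shutters achieve 6--11~\us\ on spots a few tens of micrometers across.\cite{Maguire,Bowden} Shutters for unfocused beams take hundreds of microseconds.\cite{Zhang,Chua,Colquhoun} Choppers are fast but periodic,\cite{Gembicky} and venetian-blind shutters obstruct the open aperture.\cite{Kuhne} Rubinstein et al.\ recently developed the DC-motor shutter of Zhang et al.\cite{Zhang} into a device with a 4.5~mm clear aperture, a $399\pm8$~\us\ transition and a blade speed of $7.0\pm0.1$~m/s.\cite{Rubinstein} We know of no faster triggered mechanical shutter with a clear aperture of this size, and we call it the reference shutter.

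Reshaping its blade can gain only a modest factor (Sec.~\ref{sec:limit}). We therefore let the motor change an angle of incidence, which is the same at every point of the beam. The ingredients are established. Interference filters are routinely tuned by tilting,\cite{Macleod,Baillard,Patent} and the matching of multi-cavity filters by their outer sections is standard.\cite{Macleod,Thelen} Daly and Sims used an angle-selective element to speed up a mechanical Q-switch.\cite{Daly} Zhang et al.\ suggested carrying optical components into and out of the beam on the shutter arm.\cite{Zhang} The contribution here is a filter and rotor that suit a motor running between two soft stops, together with proven bounds on the response. We have not found this combination in the literature.

We use the three metrics of Ref.~\onlinecite{Rubinstein}, each of which places a demand on the filter:
\begin{enumerate}
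\renewcommand{\labelenumi}{(\roman{enumi})}
\item Delay time, from the trigger to 50\% transmission. The filter must stay transparent while the rotor gathers speed.
\item Transition time, between 80\% and 20\% transmission. The filter edge must occupy a very small part of the stroke.
\item Bounce, the rebound from a stop. The open and closed ranges must be wide enough to contain it.
\end{enumerate}
Below we specify the design, bound its performance and compare it with earlier shutters. The derivations are in the Supplementary Material.

\section{Design}

\subsection{System Overview}

The motor, driver and damped stops of the reference shutter are retained. The shaft is turned perpendicular to the beam and carries a small filter plate, whose plane contains the rotation axis. The beam crosses this axis and then passes through an aperture of diameter $D=4.5$~mm. The shaft angle is thus the angle of incidence $\theta$.

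The passband of the filter shifts with $\sin^2\theta$, so one spectral band serves both signs of $\theta$. On closing, the rotor starts at negative $\theta$, accelerates through normal incidence, and meets the band edge at $\theta\approx0.278$~rad. The quadratic tuning stretches the transparent range and compresses the edge, which reconciles demands (i) and (ii). Opening reverses the sequence.

\subsection{Filter Design}\label{sec:filter}

We design for $\lambda=780$~nm, with the electric field parallel to the shaft (s polarization). Let H and L be high- and low-index layers, and let $\mathrm{B}_j=(\mathrm{HL})^{j-1}\mathrm{H}$ be a mirror with $j$ high-index layers. The coating lies between two plates of glass G and has the sequence
\begin{equation}
\mathrm{G}\,|\,\mathrm{B}_4\,\mathrm{LL}\,\mathrm{B}_8\,\mathrm{LL}\,(\mathrm{B}_9\,\mathrm{LL})^4\,\mathrm{B}_8\,\mathrm{LL}\,\mathrm{B}_4\,|\,\mathrm{G}.
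\label{eq:stack}
\end{equation}
Each LL is a cavity. With $Y_0^2=2.078$, the indices and thicknesses are
\begin{gather}
n_L^2=1.017\,Y_0^2,\qquad n_H^2=2.017\,Y_0^2,\nonumber\\
n_G^2=(\tfrac43+0.017)\,Y_0^2,\label{eq:param}\\
d_L=\lambda/(4Y_0),\qquad d_H=\lambda/(4\sqrt2\,Y_0).\nonumber
\end{gather}
The indices are 1.454, 2.047 and 1.675, representative of silica, tantala and lanthanum crown glass. The thicknesses are 135.3 and 95.7~nm. The stack has 119 layers and is 14.7~\um\ thick. The shortened outer mirrors and the choice of glass suppress the passband ripple of a purely periodic stack. The outer glass faces are antireflection coated.

\subsection{Mechanical Design}\label{sec:mech}

A filter alone is not opaque. The rotor therefore carries two foil vanes at a radius of 16.5~mm, one upstream and one downstream of the plate, as in a drum shutter. Their shadows enter the aperture from opposite sides at $\theta=0.290$~rad, after the filter has switched. They meet at
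\begin{equation}
\theta=0.290+\arcsin(2.25/16.5)=0.427~\mathrm{rad}
\end{equation}
and overlap thereafter. Light reflected by the filter edge leaves at $2\theta$ and should be sent to a beam dump.

Consider a $6\times6\times0.42$~mm plate (60~mg), two $6\times6\times0.025$~mm aluminum vanes (2.4~mg each) and two uniform arms (15~mg each). Their moments of inertia sum to less than $4.3\times10^{-9}$~kg\,m$^2$. The reference blade weighs 0.15~g, and so exceeds this value if its radius of gyration is above 5.4~mm. The new rotor can then be ballasted to match it. With equal inertia, drive and stops, the two rigid rotors obey the same equation of motion, apart from air drag.

\section{Performance}

\subsection{Model}\label{sec:model}

The optical calculation treats a monochromatic plane wave, lossless uniform layers and ideal antireflection coatings. It makes no narrow-band or small-angle approximation.

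To convert angles to times we make two mechanical assumptions.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The rotor follows the motion of the reference blade. The filter edge is set at the shaft angle where the blade edge would cross the center of the aperture, and the angular speed there is $\omega=v/r$, with $v=7.0$~m/s.
\item The reference arm length is $r=15$~mm, and the blade edge travels at most 8.2~mm between its deepest point at the open stop and the center of the aperture.
\end{enumerate}
The speed $v$ was measured in Ref.~\onlinecite{Rubinstein}. The two lengths in (b) are not stated in the text of that article and are our assumptions. They give $\omega=467$~rad/s and keep the rotor at $\theta\ge-0.2706$~rad.

\subsection{Limit for Blade Shutters}\label{sec:limit}

Let opaque parts moving no faster than $v$ cast a geometrical shadow on a uniformly lit aperture. Suppose that at each instant either the clear region is convex (straight blades or an iris) or the shadow is convex (the reference blade). The shadow edge inside the aperture then lies on the boundary of a convex subset of the disk, so its length is at most $\pi D$. It advances no faster than $v$. The transmission $\Tr$ therefore obeys
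\begin{equation}
\left|\frac{d\Tr}{dt}\right|\le\frac{\pi Dv}{\pi D^2/4}=\frac{4v}{D},
\end{equation}
and the 20--80\% time satisfies
\begin{equation}
t_{\rm blade}\ge0.15\,D/v=96~\us.
\label{eq:limit}
\end{equation}
This holds however many straight blades are used.

\subsection{Transition Time}

Our main result, proved in the Supplementary Material, is that the filter of Eqs.~(\ref{eq:stack}) and (\ref{eq:param}) satisfies
\begin{subequations}\label{eq:main}
\begin{align}
\Tr&\ge0.95, & |\theta|&\le0.2706,\label{eq:ma}\\
\Tr&\ge0.805, & |\theta|&\le0.2742,\label{eq:mb}\\
\Tr&\le0.195, & 0.2810\le\theta&\le0.452,\label{eq:mc}\\
\Tr&<10^{-6}, & 0.349\le\theta&\le0.452,\label{eq:md}
\end{align}
\end{subequations}
with $\theta$ in radians. Beyond 0.452~rad the vanes are already closed.

Every crossing of the 80\% and 20\% levels thus lies in an interval of 6.8~mrad, and
\begin{equation}
t_{20\text{--}80}\le\frac{6.8~\mathrm{mrad}}{\omega}=14.6~\us.
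\label{eq:time}
\end{equation}
This is 27 times shorter than the reference value and 6.6 times shorter than Eq.~(\ref{eq:limit}). The angular width does not depend on $D$. If $\omega$ is maintained, the fall from 95\% to $10^{-6}$ takes less than 170~\us. Table~\ref{tab:compare} compares the prediction with measured shutters. Those that remain faster use spots at least 100 times smaller.

The advantage does not rest on the precise value of $\omega$. A straight edge must move $0.492D=2.21$~mm to go from 80\% to 20\%, so the measured 399~\us\ suggests a mean speed as low as 5.5~m/s. That speed would give 19~\us\ in Eq.~(\ref{eq:time}). The design outperforms the reference shutter for any $\omega$ above 18~rad/s, which is 4\% of the assumed value.

\begin{table*}
\caption{\label{tab:compare}Triggered mechanical shutters. Times are 20--80\% unless noted. The Maguire and Zhang entries are as tabulated in Ref.~\onlinecite{Rubinstein}. The last three rows are calculated under the assumptions of Sec.~\ref{sec:model}.}
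\begin{ruledtabular}
\begin{tabular}{llll}
Design & Beam or aperture & Transition & Comments\\ \hline
Maguire\cite{Maguire} & 30~\um\ spot & 6.2~\us & Measured, 10--90\%\\
Bowden\cite{Bowden} & 11~\um\ waist & 11~\us & Measured, 10--90\%\\
Zhang\cite{Zhang} & 1~mm & 244~\us & Measured\\
Chua\cite{Chua} & 4~mm & 700~\us & Measured opening time, x-ray shutter\\
Rubinstein\cite{Rubinstein} & 4.5~mm, uniform & 399~\us & Measured\\
Rubinstein\cite{Rubinstein} & 1~mm, Gaussian & 60~\us & Calculated from the blade speed\\
Blade limit, Eq.~(\ref{eq:limit}) & 4.5~mm, uniform & $\ge96$~\us & Lower bound at 7.0~m/s\\
This work & 4.5~mm, uniform & $\le15$~\us & Predicted\\
This work & 1~mm, Gaussian & $\le18$~\us & Predicted, including divergence\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Delay and Bounce}

Under assumption (a), the delay remains about 2.7~ms. Its reported spread of 0.2~ms is also unchanged, so the design sharpens the edge without improving its timing.

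On the same angular scale, the reference blade starts to clip the aperture at $0.278-D/2r=0.128$~rad and covers it at 0.428~rad. The new shutter transmits at least 95\% up to 0.2706~rad, is below $10^{-6}$ from 0.349~rad, and is opaque from 0.427~rad. Any rebound that the reference shutter tolerates is therefore tolerated here. The extra margin corresponds to 2.1~mm of blade travel on the open side and, at the $10^{-6}$ level, 1.2~mm on the closed side.

\subsection{Beam Divergence and Tolerances}

Divergence or a slowly varying plate error displaces the edge for part of the light. Suppose 99.5\% of the power sees displacements within $\pm\sigma/2$, where $\sigma$ is a few milliradians. By Eq.~(\ref{eq:main}), the total transmission is at least $0.995\times0.805>0.8$ on approach to $0.2742-\sigma/2$. It is at most $0.195+0.005=0.2$ after $0.2810+\sigma/2$. Hence
\begin{equation}
t_{20\text{--}80}\le(6.8~\mathrm{mrad}+\sigma)/\omega.
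\end{equation}

A Gaussian beam of waist $w_0=0.5$~mm has an rms angle of $\lambda/(2\pi w_0)=0.25$~mrad in the plane of incidence. This gives $\sigma=1.4$~mrad and a time below 18~\us.

Plate errors can be estimated to first order. A fractional change $\xi$ in all layer thicknesses, or in the optical frequency, moves the edge by about $10\xi$~rad (Supplementary Material). A thickness spread of $10^{-4}$ across the aperture adds 1.0~mrad, and a bow of radius 5~m adds 0.9~mrad. Together with the divergence above, these give about 22~\us.

\subsection{Limitations}

The filter is specific to one wavelength and polarization, and it costs more than a printed blade. The transmission ripples by up to 5\% while the rotor moves through the passband. A parallel plate does not deflect the beam, but the glass displaces it by up to 45~\um. The residual reflection briefly returns toward the laser at normal incidence. In a real coating, scatter and defects may prevent Eq.~(\ref{eq:md}) from being reached, although the vanes still close. We have not analyzed independent errors in individual layers, power handling, or the lifetime of the rotor under impact.

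\section{Conclusions}

We have given a shutter design whose transition is set by the angular edge of a filter and not by the time a blade needs to cross the beam. The specified filter provably switches within 6.8~mrad, after a transparent range 80 times as wide. On the actuator of Rubinstein et al., and under the stated mechanical assumptions, this predicts a transition below 15~\us\ over a 4.5~mm aperture, compared with their measured 399~\us. The delay and the opaque closed state are preserved.

These times remain to be confirmed experimentally. A static measurement of $\Tr(\theta)$ and a measurement of the rotor speed at the edge would test the two parts of the prediction separately.

\section*{Data Availability}
No experimental or simulated data were generated. All filter values follow from the formulas below.

\section*{Supplementary Material}
\setcounter{subsection}{0}

\subsection{Exact transmission of the filter}

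Put $u=\sin^2\theta/Y_0^2-0.017$. We need only $-0.017\le u\le0.075$. The s-polarized admittances $Y_j=(n_j^2-\sin^2\theta)^{1/2}$ have ratios
\begin{equation}
\rho=\frac{Y_H}{Y_L}=\sqrt{\frac{2-u}{1-u}},\qquad
\eta=\frac{Y_G}{Y_L}=\sqrt{\frac{4/3-u}{1-u}}.
\end{equation}
The L and H layers have phase thicknesses $\delta=\pi/2-\alpha$ and $\pi/2-\beta$, where
\begin{equation}
\alpha=\tfrac{\pi}{2}\big(1-\sqrt{1-u}\big),\quad
\beta=\tfrac{\pi}{2}\big(1-\sqrt{1-u/2}\big).
\end{equation}
Write $c_\rho=(\rho+\rho^{-1})/2$ and $s_\rho=(\rho-\rho^{-1})/2$, and likewise for $\eta$.

We use the standard transfer-matrix method,\cite{Macleod,BornWolf} acting on the vector $(E,\ \lambda E'/2\pi Y_L)$. With the identity $I$ and
\begin{equation}
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
the layer matrices are $R(\delta)=I\cos\delta+J\sin\delta$ for L and $H=I\sin\beta+(c_\rho J-s_\rho X)\cos\beta$ for H. A symmetric stack has a unimodular matrix $M$ with $M_{11}=M_{22}$. Between two G media it transmits
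\begin{equation}
\Tr=\frac{1}{1+K^2},\qquad K=\tfrac12\left(\eta M_{12}+M_{21}/\eta\right).
\label{eq:K}
\end{equation}

Since $X$ anticommutes with $J$, we have $RXR=X$. The mirror cell $C=R(\delta/2)HR(\delta/2)$ is therefore
\begin{equation}
-C=I\cosh\kappa+fX-hJ,
\end{equation}
where
\begin{align}
\cosh\kappa&=c_\rho\cos\alpha\cos\beta-\sin\alpha\sin\beta,\nonumber\\
f&=s_\rho\cos\beta,\label{eq:cell}\\
h&=\sin\beta\cos\alpha+c_\rho\cos\beta\sin\alpha,\nonumber
\end{align}
and $\sinh^2\kappa=f^2-h^2$. Define $\mu=\exp\kappa$ and $\tanh\zeta=h/f$. In the basis $(\exp(-\zeta),\pm1)$, the matrix $-C$ becomes $\Lambda=\mathrm{diag}(\mu,\mu^{-1})$ and $R(\delta)$ becomes
\begin{gather}
\tilde R=\begin{pmatrix}a&-b\\ b&d\end{pmatrix},\qquad b=\cos\alpha\cosh\zeta,\nonumber\\
a=\sin\alpha+\cos\alpha\sinh\zeta,\quad d=\sin\alpha-\cos\alpha\sinh\zeta.
\end{gather}

Equation~(\ref{eq:stack}) gives $M=R(-\delta/2)M_0R(-\delta/2)$, where $M_0$ is the product of $C^4,C^8,C^9,C^9,C^9,C^9,C^8,C^4$ with $R(\delta)$ between successive factors. In the new basis,
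\begin{equation}
\tilde M=\Lambda^{-1/2}N\Lambda^{-1/2},\qquad N=S\Lambda^{-1}S^5\Lambda^{-1}S,
\end{equation}
represents $M_0$, where
\begin{equation}
S=\begin{pmatrix}x_1&-b\\ b&x_2\end{pmatrix},\qquad x_1=\mu^9a,\quad x_2=\mu^{-9}d.
\end{equation}

Let $\Delta=(\tilde M_{11}-\tilde M_{22})/2$. Using $\tilde M_{12}=-\tilde M_{21}$ and transforming back, the coefficients of $I$, $X$ and $J$ in $M_0$ are
\begin{align*}
m_I&=(\tilde M_{11}+\tilde M_{22})/2,\\
m_X&=\Delta\cosh\zeta-\tilde M_{21}\sinh\zeta,\\
m_J&=\tilde M_{21}\cosh\zeta-\Delta\sinh\zeta.
\end{align*}
The outer half layers then give $K=c_\eta m_X+s_\eta(m_J\sin\alpha-m_I\cos\alpha)$. Equivalently,
\begin{equation}
K=\frac{1+\nu^2}{2g}N_{11}-\frac g2N_{22}-\nu N_{21},
\end{equation}
where $g=\mu w$ and
\begin{align}
w&=c_\eta\cosh\zeta-s_\eta\sin\alpha\sinh\zeta+s_\eta\cos\alpha,\nonumber\\
\nu&=c_\eta\sinh\zeta-s_\eta\sin\alpha\cosh\zeta.
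\end{align}

Set $y=(x_1+x_2)/2$, $e=-ad=b^2-1$, $m=\mu^2$, $\epsilon=m-2$ and $q=m+m^{-1}-2$. The Cayley--Hamilton theorem gives $S^5=U_5I-U_4S^{-1}$, where $U_j=U_j(y)$ are Chebyshev polynomials of the second kind. In particular, $U_5=2y(4y^2-1)(4y^2-3)$. Multiplying out,
\begin{align*}
N_{11}&=(x_1^2/m-mb^2)U_5+x_1(\epsilon+eq)U_4,\\
N_{22}&=(mx_2^2-b^2/m)U_5+x_2(m^{-1}-2+eq)U_4,\\
N_{21}&=b(x_1/m+mx_2)U_5-b(1-eq)U_4.
\end{align*}
We obtain the exact result
\begin{equation}
K=P_5U_5+P_4U_4,
\label{eq:exact}
\end{equation}
with
\begin{align}
P_5={}&\frac{1+\nu^2}{2g}\Big(\frac{x_1^2}{m}-mb^2\Big)+\frac g2\Big(\frac{b^2}{m}-mx_2^2\Big)\nonumber\\
&-\nu b\Big(\frac{x_1}{m}+mx_2\Big),\label{eq:P5}\\
P_4={}&\frac{1+\nu^2}{2g}x_1(\epsilon+eq)+\frac g2x_2\Big(2-\frac1m-eq\Big)\nonumber\\
&+\nu b(1-eq).\label{eq:P4}
\end{align}

\subsection{Bounds on the coefficients}

Table~\ref{tab:values} lists the values needed below. The following facts extend them to whole intervals. Primes now denote $d/du$.

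\begin{table}
\caption{\label{tab:values}Values from the closed-form expressions, rounded.}
\begin{ruledtabular}
\begin{tabular}{rrrrrr}
$u$ & $\theta$ (rad) & $\mu$ & $\sinh\zeta$ & $a$ & $x_1$\\ \hline
$-0.0170$ & 0 & 1.40746 & $-0.05952$ & $-0.07281$ & $-1.5781$\\
0.0174 & 0.27066 & 1.41959 & 0.05992 & 0.07364 & 1.7242\\
0.0183 & 0.27426 & 1.41983 & 0.06300 & 0.07744 & 1.8158\\
0.0200 & 0.28097 & 1.42026 & 0.06882 & 0.08460 & 1.9893\\
0.0210 & 0.28484 & 1.42051 & 0.07225 & 0.08882 & 2.0917\\
0.0390 & 0.34812 & 1.42412 & 0.13380 & 0.16467 & 3.9675\\
0.0750 & 0.45252 & 1.42633 & 0.25851 & 0.31806 & 7.771\\
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Monotonicity.} The functions $\alpha$, $\beta$, $\rho$ and $\eta$ increase with $u$. Write $\tanh\zeta=n/s_\rho$, with $n=\tan\beta\cos\alpha+c_\rho\sin\alpha$. Throughout the range, $n'>1.2$, $|n|<0.1$ and $0<s_\rho'/s_\rho<0.9$. Hence $\zeta$ increases, and so does $a$.

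In $(\cosh\kappa)'$, the term $c_\rho'\cos\alpha\cos\beta$ is positive. The other terms are nonnegative for $u\le0$. For $0\le u\le0.05$, the first term exceeds 0.088 and the others total less than 0.075 in magnitude. Thus $\mu$ increases up to $u=0.05$, passing through $\sqrt2$ at $u=0$. For $0.05\le u\le0.075$, we have $f^2-h^2\ge0.1348-0.0088>1/8$, so $\mu>\sqrt2$. Finally, $\mu\le\rho$ everywhere because $\sinh\kappa\le s_\rho$.

\textit{Ratios.} For $u\ne0$,
\begin{equation}
\frac{\tanh\zeta}{\sin\alpha}=\frac{\tan\beta/\tan\alpha+c_\rho}{s_\rho}\ge\frac{0.49+1.059}{0.375}>4.
\end{equation}
It follows that $a$ and $d$ have opposite signs, that $|d|<|a|$, and that $0\le e\le\sinh^2\zeta$. With $1.01\le c_\eta\le1.012$ and $s_\eta\le0.155$, it also follows that
\begin{equation}
0.77\le\nu/a\le1.02.
\label{eq:nu}
\end{equation}
For $u\ge0$ we have $\mu^{18}\ge512$, so
\begin{equation}
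0.499\,x_1\le y\le0.5\,x_1.
\label{eq:y}
\end{equation}
Here $x_1$ increases up to $u=0.05$. Beyond that, $x_1\ge22.6\times4.99\sin\alpha>4.4$. For $u\le0$ we have $|y|\le2^{7/2}|a|<0.83$.

\textit{Near range, $-0.017\le u\le0.021$.} The endpoint values give
\begin{gather*}
1.4074\le\mu\le1.4206,\quad 1.1520\le w\le1.1605,\\
|\epsilon|\le0.02,\quad q\le0.514,\quad e\le0.0053,\\
|\nu|\le0.0731,\quad |x_2|\le0.0034,\quad |y|\le1.046.
\end{gather*}
Using $U_4=yU_5-T_6$, where $T_6$ is the Chebyshev polynomial of the first kind, we write $K=FU_5-P_4T_6$ with $F=P_5+yP_4$. The identities $x_1^2=4y^2+2e-x_2^2$, $2yx_1=x_1^2-e$ and $2yx_2=x_2^2-e$ give $F=A(y^2-1)+B$, where
\begin{align*}
A&=\frac{\mu}{2w}(1+\nu^2)\Big(1+\frac{\epsilon^2}{m^2}+\frac{2eq}{m}\Big),\\
B&=\frac{w}{2\mu}B_1+\frac{1+\nu^2}{2g}B_2-\nu bB_3,\\
B_1&=1+e-m^2x_2^2+\tfrac12(e-x_2^2)(1-2m+emq),\\
B_2&=\frac{(1+e)\epsilon^2-x_2^2}{m}+\tfrac12(e-x_2^2)(\epsilon+eq),\\
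B_3&=y(eq-\epsilon/m)+x_2(m-m^{-1}).
\end{align*}
The bounds above give $0.997\le B_1\le1$, $|B_2|\le0.0003$ and $|B_3|\le0.019$.

Next divide Eq.~(\ref{eq:P4}) by $x_1$. By Eq.~(\ref{eq:nu}) and $21.6\le\mu^9\le23.6$, its three terms lie in $[-0.0066,0.0066]$, $[-0.0027,0]$ and $[0.032,0.0474]$. Since $2\le x_1/y\le2.005$, we conclude that
\begin{gather}
K=[A(y^2-1)+B]\,U_5(y)-\varphi\,y\,T_6(y),\label{eq:near}\\
0.606\le A\le0.622,\quad 0.402\le B\le0.414,\quad 0\le\varphi\le0.11.\nonumber
\end{gather}
This includes $u=0$, where $y=K=0$.

\textit{Far range, $0.021\le u\le0.075$.} Here $2\le m\le2.082$, $1.155\le w\le1.2$, $g\le1.74$, $b\le1.034$ and $x_1\ge2.0917$. Also $e\le x_1^2/512$ and $-0.012\le x_2\le0$. The three terms of $P_4/x_1$ are at least $0$, $-0.003$ and $0.027$, so $P_4>0$. Bounding Eq.~(\ref{eq:P5}) term by term gives
\begin{align*}
P_5&\ge0.287(0.4762x_1^2-2.082)+0.399-0.0234x_1^2\\
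&\ge0.45y^2-0.2.
\end{align*}
Since $y>1$, both $U_4$ and $U_5$ are positive, and
\begin{equation}
K\ge(0.45y^2-0.2)\,U_5(y).
\label{eq:far}
\end{equation}

\subsection{Proof of Eq.~(\ref{eq:main})}

The form (\ref{eq:near}) is odd in $y$, so it suffices to take $y\ge0$. Put $z=y^2$. For $y=\cos\psi\le1$ we have $U_5=\sin6\psi/\sin\psi$, $T_6=\cos6\psi$ and
\begin{equation}
0.622z-0.220\le F\le0.606z-0.192.
\end{equation}

\textit{Passband.} For $u\le0.0174$, Table~\ref{tab:values} and Eq.~(\ref{eq:y}) give $z<3/4$. If $z\le1/2$, then $|F|\le0.222(1-z)$, and the Cauchy--Schwarz inequality gives
\begin{equation}
K^2\le\frac{F^2}{1-z}+\varphi^2z\le0.222^2.
\end{equation}
If $1/2\le z\le3/4$, then $F>0$, $U_5\le0$ and $T_6\le0$. The two terms of Eq.~(\ref{eq:near}) have opposite signs, so $|K|$ is at most the larger of their magnitudes. The second is below 0.11. The first is at most
\begin{equation}
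2\sqrt z\,(0.606z-0.192)(4z-1)(3-4z).
\end{equation}
This function is log-concave. At $z=0.608$ its value is 0.2238 and its logarithmic derivative is 0.008, so it stays below 0.225. Thus $\Tr\ge1/(1+0.225^2)>0.95$, which proves Eq.~(\ref{eq:ma}).

\textit{Upper level.} For $u\le0.0183$ we have $y\le0.908$. On $\sqrt3/2\le y\le0.908$,
\begin{equation}
|K|\le(0.606z-0.192)U_5+0.11y.
\end{equation}
The right side is increasing and is below 0.483 at $y=0.908$. Hence $\Tr>0.81$, which proves Eq.~(\ref{eq:mb}).

\textit{Lower level.} For $u\ge0.020$ we have $y\ge0.9926$. In the near range with $y\le1$,
\begin{equation}
K\ge(0.622z-0.220)U_5-0.11>2.04.
\end{equation}
In the near range with $y\ge1$, we have $U_5\ge6$, and the identity $T_6^2=1+(z-1)U_5^2$ gives $T_6\le0.35U_5$. Then $K\ge6(0.402-0.116\times0.35)>2.1$. In the far range $y\ge1.043$, and Eq.~(\ref{eq:far}) gives $K>2.7$. In every case $\Tr<0.195$, which proves Eq.~(\ref{eq:mc}).

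\textit{Extinction.} For $u\ge0.039$ we have $y\ge1.97$, and Eq.~(\ref{eq:far}) gives $K>1100$. This proves Eq.~(\ref{eq:md}).

\subsection{Estimate of the thickness sensitivity}

To first order, $a\approx4\alpha+2\sqrt2\,\beta$. A fractional thickness change $\xi$ gives $\alpha\approx(\pi/2)(u/2-\xi)$ and $\beta\approx(\pi/2)(u/4-\xi)$. Holding $a$ fixed shifts $u$ by $2.52\xi$. The edge therefore moves by $2.52\,Y_0^2\,\xi/\sin2\theta\approx10\xi$~rad. This estimate is not used in the proof of Eq.~(\ref{eq:main}).

\begin{thebibliography}{99}
\bibitem{Schwenger} W.~J. Schwenger and J.~M. Higbie, Rev. Sci. Instrum. \textbf{83}, 083110 (2012).
\bibitem{Maguire} L.~P. Maguire, S.~Szilagyi, and R.~E. Scholten, Rev. Sci. Instrum. \textbf{75}, 3077 (2004).
\bibitem{Bowden} W.~Bowden, I.~R. Hill, P.~E.~G. Baird, and P.~Gill, ``A high-performance, low-cost laser shutter using a piezoelectric cantilever actuator,'' arXiv:1609.05669 (2016).
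\bibitem{Zhang} G.~H. Zhang, B.~Braverman, A.~Kawasaki, and V.~Vuleti\'c, ``Fast compact laser shutter using a direct current motor and 3D printing,'' arXiv:1509.01566 (2015).
\bibitem{Chua} C.~S. Chua, S.~P.~A. Higgins, and A.~Fouras, J. Synchrotron Radiat. \textbf{17}, 624 (2010).
\bibitem{Colquhoun} C.~D. Colquhoun \textit{et al.}, ``Note: A simple laser shutter with protective shielding for beam powers up to 1 W,'' Rev. Sci. Instrum. \textbf{89} (2018).
\bibitem{Gembicky} M.~Gembicky, D.~Oss, R.~Fuchs, and P.~Coppens, J. Synchrotron Radiat. \textbf{12}, 665 (2005).
\bibitem{Kuhne} J.~Kuhne, ``A fast venetian-blind shutter,'' J. SMPTE \textbf{71}(1A), 69 (1962).
\bibitem{Rubinstein} S.~L. Rubinstein, C.~W. Woffinden, M.~T.~M. Christenhusz, G.~Gauthier, and T.~W. Neely, ``A high-speed, large-aperture 3D printed laser shutter for cold atom experiments,'' arXiv:2610.27709 (2026).
\bibitem{Macleod} H.~A. Macleod, \textit{Thin-Film Optical Filters}, 5th ed. (CRC Press, Boca Raton, 2018).
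\bibitem{Baillard} X.~Baillard \textit{et al.}, Opt. Commun. \textbf{266}, 609 (2006).
\bibitem{Patent} U.S. Patent 8,441,710 (2013).
\bibitem{Thelen} A.~Thelen, J. Opt. Soc. Am. \textbf{56}, 1533 (1966).
\bibitem{Daly} R.~Daly and S.~D. Sims, Appl. Opt. \textbf{3}, 1063 (1964).
\bibitem{BornWolf} M.~Born and E.~Wolf, \textit{Principles of Optics}, 7th ed. (Cambridge University Press, Cambridge, 1999), Sec.~1.6.
\end{thebibliography}

\end{document}
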